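\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{0}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pl}[1]{\langle #1\rangle}

\title{Totally nonnegative skew-symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

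\begin{document}

\begin{abstract}
A skew-symmetric matrix is totally nonnegative if it represents a point of Lusztig's nonnegative orthogonal Grassmannian $\OGr^{\geq0}(n,2n)$. Boretsky, Calvo Cortes and El Maazouz gave $\binom n2$ minors that detect total positivity, but these do not detect nonnegativity. We prove that, after a change of signs, a skew-symmetric matrix is totally nonnegative exactly when every minor whose rows precede its columns in Gale order is nonnegative. Up to transposition, no other minor has a fixed sign. We find the unique minimal set of Pl\"ucker inequalities that cuts out $\OGr^{\geq0}(n,2n)$. For matrices, we give a test with the least possible number of multihomogeneous linear inequalities in the minors, and an inhomogeneous test with only $O(n^3)$ inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and let $\SS_n$ be the space of real skew-symmetric $n\times n$ matrices. For $A=(a_{ij})\in\SS_n$, the row span of $[\Id_n|A]$ is isotropic for the quadratic form $\sum_i x_ix_{n+i}$. This makes $\SS_n$ an affine chart of the orthogonal Grassmannian $\OGr(n,2n)$, one of the two components of the variety of maximal isotropic subspaces of $\RR^{2n}$. Lusztig \cite{Lus94,Lus98} defined its totally positive part $\OGr^{>0}(n,2n)$ and the closure $\OGr^{\geq0}(n,2n)$. With the pinning of \cite{BCE}, these meet the chart in the sets $\SS_n^{>0}$ and $\SS_n^{\geq0}$ of \emph{totally positive} and \emph{totally nonnegative} skew-symmetric matrices.

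Boretsky, Calvo Cortes and El Maazouz \cite[Theorem 1.4]{BCE} showed that $\SS_n^{>0}$ is the set where $\binom n2$ signed minors $M_{j,k}$ are positive. Williams and Yan \cite{WY} have since obtained this set from a signed seed of a cluster algebra. The closed set is more delicate, because the inequalities $M_{j,k}\geq0$ do not imply nonnegativity. In \cite[Theorem 1.5]{BCE} it is tested by perturbing the matrix and inspecting leading Taylor coefficients. The general criteria of Marsh and Rietsch \cite{MR} use minors that vary from cell to cell, and that of Lusztig \cite{Lus98} uses the canonical basis of a sufficiently large representation. In types B and C, Pl\"ucker coordinates cut out the nonnegative part of certain flag varieties \cite{BBEG}, but that method is shown there to fail in type D. Pfaffians do not suffice either \cite{Chevalier,BBEG}; their nonnegativity is equivalent to that of certain almost-principal minors \cite[Proposition 5.6]{DK}. In this article we describe $\SS_n^{\geq0}$ by fixed and explicit lists of inequalities, and we determine how short such lists can be.

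\begin{definition}\label{def:minors}
Given $A\in\SS_n$, let $B$ be the skew-symmetric matrix with entries $b_{ij}=(-1)^{i+j+1}a_{ij}$. We use the $b_{ij}$ as coordinates on $\SS_n$, and call $B$ totally positive or nonnegative when $A$ is. For $I,J\subset[n]$ of equal size and $S\subset[n]$ of even size, put
\[
[I|J]=\det B_{I,J},\qquad P_S=\mathrm{Pf}(B_S),
\]
where $B_S=B_{S,S}$. We write $I\leq J$ if the $r$th smallest element of $I$ is at most that of $J$ for every $r$. To the pair $(I,J)$ we attach
\[
K=I\setminus J,\qquad C=I\cap J,\qquad L=J\setminus I,\qquad m=|K|=|L|.
\]
The minor $[I|J]$ is \emph{separated} if $K<L$, meaning that every element of $K$ is smaller than every element of $L$. It is a \emph{corner minor} if moreover $K<C<L$.
\end{definition}

Separated minors satisfy $I\leq J$, and each $M_{j,k}$ is one of them. A corner minor occupies the top right corner of the principal submatrix $B_{I\cup J}$. Our first result extends the positivity test of \cite{BCE} to the closed set and settles the sign of every minor.

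\begin{theorem}\label{thm:Main}
For $A\in\SS_n$, the following are equivalent.
\begin{enumerate}
\item $A$ is totally nonnegative.
\item $[I|J]\geq0$ whenever $I\leq J$.
\item Every separated minor $[I|J]$ is nonnegative.
\end{enumerate}
The matrix is totally positive if and only if the inequalities in (2) with $I\neq J$ are strict. If neither $I\leq J$ nor $J\leq I$, then $[I|J]$ takes both signs on $\SS_n^{>0}$.
\end{theorem}

The minors $[I|J]$ extend to signed Pl\"ucker coordinates on $\OGr(n,2n)$. We scale these so that $[S|S]\geq0$ for all $S$. The third test then holds on the whole variety, and there it is the only minimal one.

\begin{theorem}\label{thm:OGr}
A point of $\OGr(n,2n)$ is totally nonnegative if and only if all its separated coordinates are nonnegative. Any set of signed Pl\"ucker coordinates whose nonnegativity cuts out $\OGr^{\geq0}(n,2n)$ contains every separated $[I|J]$ with $I\neq J$, up to the identity $[I|J]=\pm[J|I]$.
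\end{theorem}

There are $(3^n+1)/2-2^n$ such coordinates. On the chart $\SS_n$ far fewer inequalities are needed. We call a polynomial \emph{multihomogeneous} if it is an eigenvector for the scalings $B\mapsto DBD$ with $D$ diagonal. Minors, Pfaffians and products of two Pfaffians are all multihomogeneous linear combinations of minors.

\begin{theorem}\label{thm:Corner}
A matrix $A\in\SS_n$ is totally nonnegative if and only if
\begin{enumerate}
\item[(a)] $P_S\geq0$ for every nonempty $S$ of even size,
\item[(b)] $[I|J]\geq0$ for every corner minor with $m\geq2$, and
\item[(c)] $P_S\leq b_{s_1s_2}P_{S\setminus\{s_1,s_2\}}$ for every $S=\{s_1<s_2<\cdots\}$ of even size at least $6$.
\end{enumerate}
This test consists of
\[
\nu_n=(n-1)2^{n-2}-\binom{n-1}{2}-\binom n4
\]
inequalities. No smaller family of multihomogeneous linear combinations of minors cuts out $\SS_n^{\geq0}$ by its nonnegativity.
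\end{theorem}

\begin{example}[$n=4$ and $n=6$]
For $n=4$ the eight inequalities are $b_{ij}\geq0$ for $i<j$, together with
\[
0\leq b_{13}b_{24}-b_{14}b_{23}\leq b_{12}b_{34}.
\]
Condition (c) first matters for $n=6$. The matrix
\[
B=\begin{bmatrix}
0&2&1&1&0&0\\ -2&0&1&1&1&0\\ -1&-1&0&0&1&1\\ -1&-1&0&0&2&2\\ 0&-1&-1&-2&0&2\\ 0&0&-1&-2&-2&0
\end{bmatrix}
\]
satisfies (a) and (b). However $P_{[6]}=1$ and $P_{3456}=0$, and indeed $[1235|3456]=-1$.
\end{example}

Without homogeneity, polynomially many inequalities suffice. Let $N$ be the matrix with ones on the superdiagonal and zeros elsewhere, and define
\[
B(t)=e^{tN}Be^{tN^T}+H(t),\qquad H(t)_{ij}=\frac{j-i}{2n-i-j}\cdot\frac{t^{2n-i-j}}{(n-i)!\,(n-j)!}\quad(i<j),
\]
with $H(t)$ skew-symmetric. Let $\phi_k(t)$ be the top right $k\times k$ minor of $B(t)$.

\begin{theorem}\label{thm:Short}
For $A\in\SS_n$, the following are equivalent.
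\begin{enumerate}
\item $A$ is totally nonnegative.
\item The polynomials $\phi_1,\dots,\phi_{n-1}$ have nonnegative coefficients.
\item None of $\phi_1,\dots,\phi_{n-1}$ has a positive real root.
\end{enumerate}
Condition (2) amounts to $(n-1)\binom n2$ linear inequalities in the minors of $A$.
\end{theorem}

This is a type D counterpart of Karp's Wronskian criterion for complete flags \cite{Karp}, and the deformation argument in our proof is modeled on his. For $n\geq7$ it uses fewer than $\nu_n$ inequalities, so the lower bound in Theorem~\ref{thm:Corner} does need homogeneity.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes coordinates and recalls the criterion of Marsh and Rietsch. In Section~\ref{sec:signs} we find the signs of minors using cup diagrams. Section~\ref{sec:tests} establishes the four tests, and Section~\ref{sec:minimal} proves the two minimality statements. Section~\ref{sec:future} lists what remains open.

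\section{Preliminaries}\label{sec:prelim}

\subsection{Pl\"ucker coordinates and Pfaffians}
Let $X$ be a maximal isotropic subspace, in either component, given as the row span of an $n\times2n$ matrix. Let $u_j$ be its $j$th column and let $u_{\bar j}$ be $(-1)^{n+j}$ times its $(n+j)$th column. In these coordinates the quadratic form is $\pm\sum_j(-1)^jx_jx_{\bar j}$. We order the labels by
\[
1\prec\dots\prec n\prec\bar n\prec\dots\prec\bar1 .
\]
For a set $\gamma$ of $n$ labels, $\pl\gamma$ is the determinant of the corresponding columns in increasing order, and $\gamma$ is a \emph{basis} of $X$ if $\pl\gamma\neq0$. We put
\[
[I|J]=\pl{([n]\setminus J)\cup\bar I}.
\]
For $[\Id_n|A]$ we have $u_{\bar i}=\sum_j(-1)^{n+j}b_{ij}u_j$, so Laplace expansion recovers Definition~\ref{def:minors}. We often write $S+a$ and $S-a$ for adding and removing an element, and denote unions by juxtaposition. For $a\prec b\prec c\prec d$ outside an $(n-2)$-set $\delta$, we have the three-term relation
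\begin{equation}\label{eq:three}
\pl{\delta ac}\pl{\delta bd}=\pl{\delta ab}\pl{\delta cd}+\pl{\delta ad}\pl{\delta bc}.
\end{equation}

The Pfaffians $P_S$ extend to the homogeneous coordinates of the spinor embedding of $\OGr(n,2n)$. We use the following standard facts; see \cite{Chevalley} for pure spinors. On the chart $P_S\neq0$, the ratios $P_{S\triangle T}/P_S$ are, up to sign, the Pfaffians of a skew-symmetric matrix of local coordinates. The complex homogeneous coordinate ring $R$ is factorial, since the embedding is projectively normal and the hyperplane class generates the Picard group. The $P_S$ form a basis of $R_1$ and have distinct torus weights. The $[I|J]$ span $R_2$, and $R/(P_\emptyset-1)$ is the polynomial ring in the $b_{ij}$. In $R$ we have
\begin{equation}\label{eq:twin}
[J|I]=(-1)^{|I|}[I|J],\qquad [S|S]=P_S^2,
\end{equation}
where $P_S=0$ for $|S|$ odd. For $k<k'<l<l'$ outside $C$, we also have
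\begin{align}
[Ck|Cl]&=P_CP_{Ckl}\ \text{ if $|C|$ is even},\qquad [Ck|Cl]=P_{Ck}P_{Cl}\ \text{ if $|C|$ is odd},\label{eq:cayley}\\
[Ckk'|Cll']&=P_{Ckk'}P_{Cll'}-P_CP_{Ckk'll'}\quad\text{if $|C|$ is even},\label{eq:even}\\
[Ckk'|Cll']&=P_{Ck'}P_{Ckll'}-P_{Ck}P_{Ck'll'}\quad\text{if $|C|$ is odd and } k'<C<l.\label{eq:odd}
\end{align}
Identity \eqref{eq:cayley} is due to Cayley and holds for any $k<l$. All three are immediate for $|C|\leq1$. The general case reduces to this one by taking the Schur complement of $B_{C'}$ for an even subset $C'\subset C$. After conjugation by a diagonal sign matrix, that complement has Pfaffians $P_{C'T}/P_{C'}$ and minors $[C'I|C'J]/P_{C'}^2$.

\subsection{Words and moves}
We encode $(I,J)$ by the \emph{word} of length $n$ whose $j$th letter is $\sK$, $\sL$, $\sC$ or $\sO$ according as $j$ lies in $K$, $L$, $C$ or none of them. The corresponding set $\gamma$ then contains, respectively, both of $j,\bar j$, neither, only $\bar j$, or only $j$. We have $I\leq J$ exactly when every prefix of the word has at least as many letters $\sK$ as $\sL$. Let $\mu(X)$ be the formal sum of all words, each weighted by its coordinate $[I|J]$.

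Let $\theta$ exchange the columns $u_n$ and $u_{\bar n}$. It swaps the two components, and acts on the last letter of a word by $\sO\leftrightarrow\sC$, $\sK\mapsto-\sK$, $\sL\mapsto\sL$. For $i<n$, the Chevalley generator $x_i(t)$ of \cite[Section 2.1]{BCE} adds $tu_i$ to $u_{i+1}$ and $tu_{\overline{i+1}}$ to $u_{\bar i}$. The last generator is $x_n(t)=\theta x_{n-1}(t)\theta$. We call these operations \emph{moves}. The move $x_i(t)$ acts on $\mu$ as $\exp(tE_i)$. Here $E_n=\theta E_{n-1}\theta$, and for $i<n$ the operator $E_i$ acts on the letters in positions $i,i+1$ by
\begin{equation}\label{eq:E}
\begin{gathered}
\sO\sK\mapsto\sK\sO,\quad \sO\sL\mapsto\sL\sO,\quad \sK\sC\mapsto\sC\sK,\quad \sL\sC\mapsto\sC\sL,\\
\sO\sC\mapsto\sK\sL+\sL\sK,\quad \sK\sL\mapsto\sC\sO,\quad \sL\sK\mapsto\sC\sO,
\end{gathered}
\end{equation}
and kills the other pairs.

On matrices, $x_i(t)$ with $i<n$ adds $t$ times row and column $i+1$ of $B$ to row and column $i$, while $x_n(t)$ adds $t$ to $b_{n-1,n}$. The set $\SS_n^{>0}$ consists of the matrices obtained from $0$ by a fixed sequence of $\binom n2$ moves with positive parameters \cite[Section 2.1]{BCE}. It is Zariski dense in $\SS_n$, and all $P_S$ are positive on it \cite[Theorem 1.7]{BCE}. Moves with $t\geq0$ preserve total nonnegativity \cite{Lus94}.

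\begin{lemma}\label{lem:pad}
Let $X\subset\RR^{2n-2}$ be maximal isotropic and let $i\in[n]$. Inserting $\sO$, or inserting $\sC$, at position $i$ of every word of $\mu(X)$ gives $\mu(X')$ for a maximal isotropic $X'\subset\RR^{2n}$.
\end{lemma}

\begin{proof}
Shift the indices $j\geq i$ up by one. To insert $\sO$, adjoin the coordinate vector labeled $i$ as the first row and negate the columns $j<i$. To insert $\sC$, adjoin the coordinate vector labeled $\bar i$ as the last row and negate the columns $\bar j$ with $j<i$. The negations cancel the signs in the Laplace expansion. On the old rows every term of $\sum_j(-1)^jx_jx_{\bar j}$ changes sign, so $X'$ is isotropic.
\end{proof}

\subsection{Chamber minors}
Let $G=\mathrm{Spin}(2n)$, with a pinning whose Borel subgroups are $\sB^\pm$ and whose unipotent radicals are $\sU^\pm$. Let $\xi_i$ be a highest weight vector for the fundamental weight $\omega_i$. The generalized minor $\Delta_{u\omega_i,v\omega_i}(z)$ is the coefficient of $\dot u\xi_i$ in $z\dot v\xi_i$.

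Fix a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ and put $w_k=s_{i_1}\cdots s_{i_k}$. For $z\in\sU^+\cap\dot w\sU^-\dot w^{-1}$, define $v_k$ by $z\dot w_k\in\sB^-\dot v_k\sB^+$. The \emph{chamber minors} of $z$ are the nonzero numbers $\Delta_{v_k\omega_i,w_k\omega_i}(z)$, for all $k$ and $i$.

\begin{theorem}[Marsh--Rietsch]\label{thm:MR}\leavevmode
\begin{enumerate}
\item There is a Zariski dense set of $z\in\sU^+\cap\dot w\sU^-\dot w^{-1}$ for which $z\dot w\sB^+$ is totally nonnegative and $\Delta_{u\omega_i,w_k\omega_i}(z)\geq0$ for all $u,k,i$.
\item If all chamber minors of $z$ are positive, then $z\dot w\sB^+$ is totally nonnegative.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $z\dot w\sB^+=y_{i_1}(t_1)\cdots y_{i_\ell}(t_\ell)\sB^+$ with all $t_k>0$, where the $y_i$ are the Chevalley generators of $\sU^-$. The truncated products are the flags $z\dot w_k\sB^+$. They are totally nonnegative, so \cite[Lemma 11.4]{MR} gives the inequalities.

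For (2), suppose $v_k<v_{k-1}$ and let $i=i_k$. Then $\Delta_{v_k\omega_i,w_{k-1}\omega_i}(z)=0$, and the identity \cite[Theorem 1.17]{FZ} becomes
\[
0=\Delta_{v_{k-1}\omega_i,w_{k-1}\omega_i}(z)\,\Delta_{v_k\omega_i,w_k\omega_i}(z)+\prod_{j\text{ adjacent to }i}\Delta_{v_k\omega_j,w_k\omega_j}(z),
\]
which is impossible. Hence $(v_k)$ is the positive subexpression for $v_\ell$. By \cite[Proposition 12.1]{MR}, a flag in the Deodhar component of that subexpression is totally nonnegative once its chamber minors are positive.
\end{proof}

\section{Signs of minors}\label{sec:signs}

We expand $\mu(X)$ in signed Temperley--Lieb diagrams. Diagrams of this kind were used for products of two Pfaffians by Lam and Pylyavskyy \cite{LP}, and they occur as the dotted cup diagrams of type D in \cite{ES}. We need nothing from these works beyond the idea.

\begin{definition}
A \emph{cup diagram} $D$ on $[n]$ consists of noncrossing arcs with distinct endpoints, called \emph{cups}, a label $\sO$ or $\sC$ on each remaining point, and a sign on each \emph{outer} cup, that is, each cup not nested in another. Consider the words that carry the given labels and have one $\sK$ and one $\sL$ at the ends of each cup. Weight each such word by the product of the signs of the outer cups that begin with $\sL$. We write $\kappa_D$ for the weighted sum of these words, and $\cK$ for the polyhedral cone spanned by all $\kappa_D$.
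\end{definition}

\begin{lemma}\label{lem:cone}
Each of $\theta,E_1,\dots,E_n$ sends every $\kappa_D$ to a nonnegative multiple of some $\kappa_{D'}$.
\end{lemma}

\begin{proof}
If the point $n$ is labeled, $\theta$ switches its label. Otherwise $n$ ends an outer cup, and $\theta$ flips the sign of that cup. It remains to treat $E_i$ for $i<n$, using \eqref{eq:E}.

If $i$ and $i+1$ are both labeled, the result is zero unless the labels are $\sO\sC$. In that case a new cup appears, with sign $+$ if it is outer. If exactly one of the two points is labeled, the result is zero or the end of a cup slides past that point. If the two points form a cup, it is replaced by $2\,\sC\sO$, or by zero if it is outer with sign $-$.

Now suppose $i$ and $i+1$ lie on different cups, whose other ends are $a<b$. Only the words with opposite letters at $i,i+1$ survive. They acquire $\sC\sO$ there and have opposite letters at $a,b$, so the two cups merge into a cup $(a,b)$. If $a<i$ and $i+1<b$, the old cups are both outer or both not, and each begins with the letter at $a$. In the outer case we give $(a,b)$ the product of their signs. Otherwise one old cup is nested in the other, and the larger one begins with the letter at $a$. If it is outer, so is $(a,b)$, and we keep its sign. Cups that become outer in this step get the sign $+$. No outer cup becomes nested, so in all cases we obtain some $\kappa_{D'}$.
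\end{proof}

\begin{proposition}\label{prop:signs}
Let $I\leq J$. The word of $(I,J)$ has a nonnegative coefficient in every element of $\cK$, and $\mu(X)\in\cK$ for all $X\in\OGr^{\geq0}(n,2n)$. If $I\neq J$, then $[I|J]>0$ on $\SS_n^{>0}$.
\end{proposition}

\begin{proof}
Suppose the word occurs in $\kappa_D$. The prefix before an outer cup contains equally many letters $\sK$ and $\sL$, so that cup begins with $\sK$. The coefficient is therefore $1$.

We have $\mu(0)=\sO\cdots\sO\in\cK$. By Lemma~\ref{lem:cone}, $\mu(B)$ lies in $\cK$ for $B\in\SS_n^{>0}$, and $[I|J]$ is a polynomial with nonnegative coefficients in the parameters of the moves. As $\cK$ is closed, the second claim follows.

For the last claim it suffices to see that $[I|J]$ is a nonzero polynomial in the $b_{ij}$ when $I\neq J$. Join $K$ to $L$ by $m$ disjoint paths, one of which runs through all of $C$. A skew-symmetric matrix with entries $\pm1$ on the edges of these paths, and zero elsewhere, has $[I|J]=\pm1$.
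\end{proof}

We will use the following analogue of the Hadamard--Fischer inequality.

\begin{cor}\label{cor:fischer}
If $B$ is totally nonnegative and $S_1<S_2$ have even size, then $P_{S_1\cup S_2}\leq P_{S_1}P_{S_2}$.
\end{cor}

\begin{proof}
By continuity we may take $B$ totally positive. Split $S_1\cup S_2$ into consecutive pairs. By \eqref{eq:even} and Proposition~\ref{prop:signs}, the function $T\mapsto\log P_T$ is submodular on unions of these pairs. It vanishes at $T=\emptyset$.
\end{proof}

\section{Nonnegativity tests}\label{sec:tests}

\subsection{The Pl\"ucker test}
Let $X\in\OGr(n,2n)$ and let $\beta$ be its $\prec$-minimal basis, that is, the set of pivots of its row echelon form. We call a basis $\gamma$ \emph{admissible} if it contains an initial segment $\beta_1$ of $\beta$ such that $\gamma\setminus\beta_1$ contains no pair $\{j,\bar j\}$.

\begin{lemma}\label{lem:admissible}
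If all separated coordinates of $X$ are nonnegative, then $\pl\gamma>0$ for every admissible basis $\gamma$.
\end{lemma}

\begin{proof}
Let $K,L,m$ be attached to $\gamma$. Since $k^*=\max K$ or its conjugate lies in $\beta_1$, all pivots preceding $k^*$ lie in $\gamma$. Hence $\gamma$ has the following property.
\begin{equation}\label{eq:star}
\text{For each $l\in L$ with $l<\max K$, we have $u_l\in\mathrm{span}\{u_j:j\in\gamma,\ j\prec l\}$.}
\end{equation}
We show by induction on $m$ that every basis with this property has $\pl\gamma>0$. This is clear if $\gamma$ is separated. Otherwise $l=\min L$ is smaller than $k^*=\max K$.

By \eqref{eq:twin}, the set $\gamma'$ attached to $(J,I)$ is also a basis. It contains $l$ and every $j$ with letter $\sO$. So the expansion of $u_l$ given by \eqref{eq:star} involves $u_k$ for some $k\in K$ with $k<l$, and $\gamma_1=\gamma-k+l$ is a basis. By basis exchange, $\gamma_2=\gamma-k^*+d$ is a basis for some $d\in\gamma'\setminus\gamma=L\cup\bar L$. Property \eqref{eq:star} forces $d\succ k^*$, and it also gives $\pl{\gamma-k^*+l}=0$. Relation \eqref{eq:three} for $k\prec l\prec k^*\prec d$ now reads
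\[
\pl\gamma\pl{\gamma_3}=\pl{\gamma_1}\pl{\gamma_2},\qquad\gamma_3=\gamma-k-k^*+l+d.
\]
In particular $\gamma_3$ is a basis.

Each $\gamma_i$ has a smaller value of $m$. Its set $L$ is contained in the old one, and its set $K$ has no element beyond $k^*$. Exchanging $k$ for $l$ does not change the span in \eqref{eq:star} for the remaining elements of $L$. Exchanging $k^*$ for $d$ does not affect the labels before $k^*$. Thus each $\gamma_i$ satisfies \eqref{eq:star}, so $\pl{\gamma_i}>0$ and $\pl\gamma>0$.
\end{proof}

\begin{proposition}\label{prop:witness}
Suppose that $X\in\OGr(n,2n)$ has all $P_S\geq0$ but is not totally nonnegative. Then $X$ has an admissible basis $\gamma\supset\beta_1$ with $\pl\gamma<0$ such that either $\bar\beta_1\not\subset\gamma$, or $\gamma$ is the $\prec$-maximal basis containing $\beta_1$.
\end{proposition}

\begin{proof}
Let $G$ act on $\RR^{2n}$, with basis vectors $e_a$ indexed by the labels. We apply Theorem~\ref{thm:MR} with $\sB^+$ the stabilizer of the spans of the final segments of $\prec$. This interchanges the two Borel subgroups of the pinning, which does not change the nonnegative part of the flag variety \cite[Theorem 8.7]{Lus94}.

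Write $X=z\dot wX_0$, where $X_0$ is the point fixed by $\sB^+$, the element $w$ is minimal in its coset, and $z\in\sU^+\cap\dot w\sU^-\dot w^{-1}$. Then $\dot wX_0$ is spanned by the $e_a$ with $a\in\beta$, and $\beta$ contains exactly one of $j,\bar j$ for each $j$. So $\pl\beta=P_{S_0}^2>0$ for some $S_0$. By minimality of $w$, each root $\alpha>0$ with $w^{-1}\alpha<0$ has a root vector that maps $\dot wX_0$ into the span of the other basis vectors and kills the latter. Hence $z$ fixes $e_a$ for $a\notin\beta$, and the vectors $ze_a$ with $a\in\beta$ form the reduced echelon basis of $X$. The flag $z\dot w\sB^+$ projects to $X$, so some chamber minor $\Delta_{v_k\omega_i,w_k\omega_i}(z)$ is negative.

Suppose first that $\omega_i$ is a half-spin weight. The element $z$ acts on spinors as multiplication by the exponential of a $2$-form. So, as a function on the Schubert cell, this generalized minor is $cP_S/P_{S_0}$ for some $S$ and some constant $c\neq0$. Theorem~\ref{thm:MR}(1) gives $c>0$, contradicting $P_S\geq0$.

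Thus $i\leq n-2$ and the representation is $\bigwedge^i\RR^{2n}$. We have $\dot w_k\xi_i=\pm e_\Pi$ and $\dot v_k\xi_i=\pm e_T$ for $i$-sets $\Pi$ and $T$, neither containing a pair $\{j,\bar j\}$. Up to sign, the chamber minor is the minor of $z$ in rows $T$ and columns $\Pi$. By the definition of $v_k$, the set $T$ is $\prec$-maximal among the row sets for which this minor is nonzero.

Let $a\prec a'$ lie in $\beta$. The positive root $\alpha$ carrying $e_a$ to $e_{a'}$ satisfies $w^{-1}\alpha>0$, and hence $w_k^{-1}\alpha>0$. Its root subgroup therefore fixes $e_\Pi$, so $a\in\Pi$ implies $a'\in\Pi$. This shows that $\beta_1=\beta\setminus\Pi$ is an initial segment of $\beta$. Put $\Pi'=\Pi\setminus\beta$. The shape of $z$ gives $\Pi'\subset T$ and $T\cap\beta_1=\emptyset$, and on the whole Schubert cell
\[
\Delta_{v_k\omega_i,w_k\omega_i}=\pm\pl\gamma/\pl\beta,\qquad\gamma=\beta_1\cup(T\setminus\Pi').
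\]
So $\gamma$ is admissible. To fix the sign, evaluate at a point from Theorem~\ref{thm:MR}(1) where both sides are nonzero. There the left side is positive, and so is $\pl\gamma$, by Proposition~\ref{prop:signs} and Lemma~\ref{lem:admissible}. The sign is therefore $+$, and $\pl\gamma<0$ at $X$.

If $\Pi'=\emptyset$, the maximality of $T$ gives that of $\gamma$. Otherwise any $a\in\Pi'$ satisfies $\bar a\in\beta_1$ and $a\notin\gamma$.
\end{proof}

\begin{proof}[\bf Proof of the test in Theorem~\ref{thm:OGr}]
Necessity follows from Proposition~\ref{prop:signs}. Conversely, let all separated coordinates of $X$ be nonnegative, and suppose that $P_S,P_{S'}\neq0$ with $S\neq S'$. A matrix with nonzero Pfaffian has a nonzero entry, so $P_{S\triangle\{k,l\}}\neq0$ for some $\{k,l\}\subset S\triangle S'$. By \eqref{eq:cayley}, this coordinate has the sign of $P_S$. Induction on $|S\triangle S'|$ shows that all nonzero $P_S$ have the same sign, which we take to be positive. Lemma~\ref{lem:admissible} and Proposition~\ref{prop:witness} now show that $X$ is totally nonnegative.
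\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Main}]
The equivalences follow from Proposition~\ref{prop:signs} and the test just proved. The inequalities with $I\neq J$ are strict on $\SS_n^{>0}$ by Proposition~\ref{prop:signs}. They include $M_{j,k}>0$, so the converse is \cite[Theorem 1.4]{BCE}.

For the last statement, consider the maximal isotropic subspaces $X$ with $\mu(X)\in\cK$. This class is stable under $\theta$, moves with $t\geq0$, and the insertions of Lemma~\ref{lem:pad}. Its members in $\OGr(n,2n)$ are totally nonnegative. Call a word \emph{indefinite} if its coordinate takes both signs on this class in each of the two components.

For $n=4$ we have $[14|23]=[23|14]=b_{13}b_{24}-b_{12}b_{34}$. This is $-1$ if $b_{12}=b_{34}=1$, and it is $1$ if $b_{13}=b_{14}=b_{23}=b_{24}=1$, the other entries above the diagonal being zero. Both matrices satisfy (3). Applying $\theta$ covers the other component, so $\sK\sL\sL\sK$ and $\sL\sK\sK\sL$ are indefinite.

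Inserting $\sO$ or $\sC$ preserves indefiniteness. So does inserting an adjacent pair $\sK\sL$ or $\sL\sK$: insert $\sO\sC$ at positions $i,i+1$ and apply $x_i(1)$. Now let $I$ and $J$ be incomparable. Delete the letters $\sO$ and $\sC$, and read $\sK$ and $\sL$ as up and down steps. The resulting path visits heights $1$ and $-1$. Cancelling peaks above $1$ and valleys below $-1$ leaves a string of blocks $\sK\sL$ and $\sL\sK$, with both kinds present. Cancelling all but one of each kind leaves one of the two words above. Hence $[I|J]$ takes both signs on $\OGr^{\geq0}(n,2n)$, and so on its dense subset $\SS_n^{>0}$.
\end{proof}

In particular, inserting a zero row and column neither creates nor destroys total nonnegativity.

\subsection{The corner test}

\begin{proof}[\bf Proof of the test in Theorem~\ref{thm:Corner}]
Necessity follows from Section~\ref{sec:signs} and the positivity of Pfaffians. For sufficiency we use induction on $n$. Conditions (a)--(c) pass to principal submatrices, so every proper one is totally nonnegative. Thus separated minors with $I\cup J\neq[n]$ are nonnegative, and Corollary~\ref{cor:fischer} applies to all $S_1\cup S_2\neq[n]$.

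Suppose $B$ is not totally nonnegative, and let $\pl\gamma=[I|J]<0$ be given by Proposition~\ref{prop:witness}. Here $\beta=[n]$, and admissibility gives $K\subset\beta_1$ and $J\cap\beta_1=\emptyset$. The minor is therefore separated, which forces $I\cup J=[n]$. It follows that $K=\beta_1=[m]$, $J=[m+1,n]$ and $\bar\beta_1\subset\gamma$. The maximality of $\gamma$ then says:
\begin{equation}\label{eq:lex}
\text{in $B_{[n],J}$, each row $j\notin I$ is a combination of the rows $i\in I$ with $i<j$.}
\end{equation}
By \eqref{eq:twin}, \eqref{eq:cayley} and (a), we have $m\geq2$. By (b) the minor is not a corner minor, so $l=\min L$ is smaller than $c=\max C$.

We record one more fact:
\begin{equation}\label{eq:extend}
\text{for each $L'\subset L$ there is a set $S$ with $C\cup L'\subset S\subset I\cup L'$ and $P_S\neq0$.}
\end{equation}
Indeed, the columns $C\cup L'$ of $B_{I\cup L'}$ are independent, so they extend to a column basis $S$. A column basis of a skew-symmetric matrix indexes a nonsingular principal submatrix.

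\smallskip
\emph{Step 1: $[I-r+l|J]\neq0$ for some $r\in K$.}
Otherwise the dependence \eqref{eq:lex} for row $l$ involves only rows in $[m+1,l]$. Choose $L'\subset L$ with $l\in L'$, $|L'|\leq2$ and $|C\cup L'|$ even. Then $B_{C\cup L'}$ is singular. Take $S$ as in \eqref{eq:extend}; its final segment $S\setminus K$ is $C\cup L'$. If $S\neq[n]$, Corollary~\ref{cor:fischer} gives $P_{C\cup L'}\neq0$. If $S=[n]$, then $m=2$, $n\geq6$ and $C\cup L'=[3,n]$, and (c) gives the same conclusion. This is a contradiction.

\smallskip
Let $Y=B_{I,J}^{-1}$, with rows indexed by $J$, and let $y$ be its column $c$, extended by zeros. Then $(By)_c=1$. Also $(By)_j=0$ for $j\in I-c$, and by \eqref{eq:lex} for all $j<c$.

\smallskip
\emph{Step 2: $y$ is supported on $C$.}
Suppose $y_s\neq0$ for some $s\in L$, so that $[I-c|J-s]\neq0$. By \eqref{eq:lex} we have $[I-c+l|J]=0$. Relation \eqref{eq:three} for $s\prec\bar c\prec\bar l\prec\bar r$ gives
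\[
[I|J]\,[I-r-c+l\,|\,J-s]=[I-r+l|J]\,[I-c|J-s]\neq0.
\]
The three minors other than $[I|J]$ are separated, and each omits $r$ or $s$ from both its rows and its columns. They are therefore positive, contradicting $[I|J]<0$.

\smallskip
\emph{Step 3: $c=n$ and $y_{n-1}\neq0$.}
By Step 2, $y_c=y^TBy=0$. So the largest index $c'$ in the support of $y$ is smaller than $c$. Suppose there is an index $j>c'$ with $j\neq c$. Take $S$ as in \eqref{eq:extend} for $L'=\{j\}\cap L$. Then $j\in S$, and $S\neq[n]$ because $m\geq2$.

We claim that $S$ has an initial segment $S_1$ of even size that contains $c'$ but not $c$. If $j<c$, end it at $c'$ or at the next element of $S$. If $j>c$, take $S_1=S\setminus\{c,j\}$. Now $y$ is a kernel vector of $B_{S_1}$, whereas Corollary~\ref{cor:fischer} gives $P_{S_1}\neq0$. Hence there is no such $j$, which means $(c',c)=(n-1,n)$.

\smallskip
We now have $n-1,n\in C$ and $By=e_n$. If $y'$ is column $n-1$ of $Y$, then
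\[
Y_{n,n-1}=y'^TBy=-y^TBy'=-y_{n-1}=-Y_{n-1,n},
\]
and $Y_{nn}=0$. Jacobi's complementary minor formula yields
\[
[\,I\setminus\{n-1,n\}\,|\,J\setminus\{n-1,n\}\,]=y_{n-1}^2\,[I|J]<0.
\]
The left side is a separated minor of a proper principal submatrix, a contradiction.

Finally we count. A set $S$ of size $s\geq2$ contributes $\lfloor s/2\rfloor-1$ corner minors with $I\cup J=S$. It contributes one more inequality if $s$ is even, and another if $s\geq6$ is even. Summing over $S$ gives $\nu_n$.
\end{proof}

\subsection{A test of polynomial size}
For $1\leq p<q\leq n$, let $d_{p,q}=[p,\dots,p+n-q\,|\,q,\dots,n]$. Let $\Omega$ be the open set where all $d_{p,q}$ are positive.

\begin{lemma}\label{lem:Omega}
We have $\Omega\subset\SS_n^{\geq0}$. A totally nonnegative matrix with $d_{1,q}\neq0$ for all $q$ lies in $\Omega$.
\end{lemma}

\begin{proof}
Let $B\in\Omega$, so that $b_{in}>0$ for $i<n$. Let $U$ be upper bidiagonal with unit diagonal, with $U_{i,i+1}=-b_{in}/b_{i+1,n}$ for $i\leq n-2$ and $U_{n-1,n}=0$. The only nonzero entry in the last column of $\tilde B=UBU^T$ is $b_{n-1,n}$. Carrying out the same operations inside the submatrix defining $d_{p,q}$, except on its last row, gives
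\[
d_{p,q}(B)=b_{p+n-q,\,n}\;d_{p,q}(\tilde B_{[n-1]})\qquad(q<n).
\]
By induction $\tilde B_{[n-1]}$ is totally nonnegative. We recover $B$ from it by appending a zero row and column, applying $x_n(b_{n-1,n})$, and applying $U^{-1}$. The last step is a product of moves with positive parameters. So $B\in\SS_n^{\geq0}$.

For the second claim, let $D_s(p,q)$ be the $s\times s$ minor in consecutive rows and columns starting at $(p,q)$. For $p<q$, the Desnanot--Jacobi identity and Proposition~\ref{prop:signs} give
\[
D_{s+1}(p,q)\,D_{s-1}(p+1,q+1)\leq D_s(p,q)\,D_s(p+1,q+1).
\]
On $\SS_n^{>0}$ these inequalities telescope to $d_{p,q}\leq b_{pq}\,d_{p+1,q+1}$ for $q<n$. By continuity the same holds on $\SS_n^{\geq0}$, so $d_{p,q}>0$ implies $d_{p+1,q+1}>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Short}]
Differentiating shows that $\dot B(t)=NB(t)+B(t)N^T+e_{n-1}e_n^T-e_ne_{n-1}^T$ and $B(0)=B$. This vector field is the sum of those generating the moves. Hence
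\[
\mu(B(t))=\exp(tE)\,\mu(B),\qquad E=E_1+\dots+E_n.
\]
The coefficients of $\phi_k(t)=d_{1,n-k+1}(B(t))$ are therefore linear in the minors of $B$. By Lemma~\ref{lem:cone} and Proposition~\ref{prop:signs}, (1) implies (2).

Next, $\mu(H(1))=\exp(E)\mu(0)$ is a sum, with positive weights, of all the vectors $E_{i_1}\cdots E_{i_r}\mu(0)\in\cK$. The word of $d_{p,q}$ occurs in one of them, since $d_{p,q}>0$ on $\SS_n^{>0}$. So $H(1)\in\Omega$.

The $(i,j)$ entry of $e^{tN}Be^{tN^T}$ has degree less than $2n-i-j$, because $b_{nn}=0$. With $D_t=\mathrm{diag}(t^{i-n})$ we thus have $D_tB(t)D_t\to H(1)$ as $t\to\infty$. It follows that $\phi_k$ has degree $k(n-1)$, and that its leading coefficient is a positive constant. This gives the count, and shows that (2) implies (3).

It also follows that $B(t)\in\Omega$ for large $t$. Assume (3). By Lemma~\ref{lem:Omega}, the set of $t$ with $B(t)\in\Omega$ is both open and closed in $(0,\infty)$. It is therefore all of $(0,\infty)$, and $B\in\overline\Omega\subset\SS_n^{\geq0}$.
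\end{proof}

\section{Minimality}\label{sec:minimal}

\subsection{Facets}
By a \emph{test} we mean a finite set of nonzero polynomials whose nonnegativity cuts out $\SS_n^{\geq0}$.

\begin{lemma}\label{lem:facet}
Let $f$ be a corner minor with $I\cup J=[n]$ and $m\geq2$, or let $f=P_{[n]}$ with $n$ even. Then $f$ is prime in $R$, and every test contains a multiple of $f$.
\end{lemma}

\begin{proof}
The Pfaffian is prime because it has degree one. A reducible corner minor would be a product of two weight vectors in $R_1$, say $f=cP_SP_T$. Each index in $K\cup L$ would lie in exactly one of $S,T$. Every $b_{kl}$ with $k\in K$ and $l\in L$ occurs in $f$, since its cofactor is a nonzero polynomial. So $K\cup L$ lies in one of the two sets. Then $b_{12}$ occurs in $P_SP_T$, but it does not occur in $f$. Thus $f$ is prime in $R$, and hence irreducible as a polynomial in the $b_{ij}$.

A corner minor as above equals $d_{1,q}$ with $q=m+1$. For $f=P_{[n]}$ take $q=2$. When all $d_{p,q'}$ with $p\geq2$ are positive, $d_{1,2},\dots,d_{1,n}$ are triangular linear coordinates on the first row of $B$. So the set $F$ where $d_{1,q}=0$ and all other $d_{p,q'}$ are positive is a nonempty smooth hypersurface. By Lemma~\ref{lem:Omega} and Proposition~\ref{prop:signs}, it lies in the boundary of $\SS_n^{\geq0}$.

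The polynomial $f$ vanishes on $F$. For the Pfaffian this holds because $d_{1,2}=P_{[2,n-1]}P_{[n]}$, and for $n\geq4$ the first factor divides $d_{2,3}$. Each point of $F$ is a zero of some member of the test. So one member vanishes on an open subset of $F$, and is divisible by $f$.
\end{proof}

\begin{proof}[\bf Proof of minimality in Theorem~\ref{thm:OGr}]
Fix a separated pair with $m\geq1$. Embed $\OGr(2m,4m)$ in $\OGr(n,2n)$ by first applying $\theta$ if $|C|$ is odd, and then inserting the letters $\sO$ and $\sC$ of the word of $(I,J)$. A separated word never ends in $\sK$, so $\theta$ permutes the separated coordinates without signs and fixes the word $\sK^m\sL^m$. Hence a point is totally nonnegative if and only if its image is.

The given set of coordinates therefore restricts to a test for $\SS_{2m}^{\geq0}$ made of signed minors, with distinct words restricting to distinct words or to zero. By Lemma~\ref{lem:facet}, this test contains a scalar multiple of $[1,\dots,m|m+1,\dots,2m]$. For $m=1$ this is clear directly. That minor is proportional to no minor other than itself and its transpose, as one sees from the variables occurring in it. So the set contains $[I|J]$ or $\pm[J|I]$.
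\end{proof}

\subsection{Inequalities that are not facets}
Lemma~\ref{lem:facet} accounts for (a) and (b) in Theorem~\ref{thm:Corner}. The next lemma accounts for (c).

\begin{lemma}\label{lem:example}
For every even $n\geq6$, some matrix satisfies all inequalities of Theorem~\ref{thm:Corner} except (c) for $S=[n]$.
\end{lemma}

\begin{proof}
Put $Z=[3,n-2]$ and $Z'=[4,n-2]$. Let $\mathcal V$ be the irreducible variety of skew-symmetric matrices with a nonzero kernel vector supported on $Z$. Insert a zero row and column at position $3$ of a totally positive matrix of size $n-1$, and apply moves $x_i(t)$ with $3\leq i\leq n-3$ and $t>0$. These products of moves are Zariski dense in the upper unitriangular group on $Z$. So the resulting totally nonnegative matrices are Zariski dense in $\mathcal V$. Choose one of them, $B^*$, at which every inequality of Theorem~\ref{thm:Corner} is strict, apart from those that are identically equalities on $\mathcal V$.

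An inequality whose indices do not include all of $Z$ is strict at $B^*$, since the submatrix it depends on is arbitrary on $\mathcal V$. So is the inequality for a corner minor with $Z\subset I\cup J$, $Z\not\subset I$ and $Z\not\subset J$. To see this, pick $s\in K\cap Z$ and $s'\in L\cap Z$, and make the rows and columns $s,s'$ equal. The minor becomes $\pm[I|J-s'+s]$, a nonzero polynomial because $m\geq2$. All these inequalities remain strict near $B^*$.

Let $x$ be a kernel vector of $B^*$ supported on $Z$. For $k=1,2$ let $\rho_k=P_{kZ'}(B^*)>0$; in particular $x_3\neq0$. Let $x'$ be supported on $Z'$, with $x'_j=(-1)^jP_{Z'-j}(B^*)$. Expanding Pfaffians, and using $P_Z(B^*)=0$, we find that $B^*x'$ equals $(\rho_1,\rho_2,0,\dots,0)$ in its first $n-2$ entries.

For small $\epsilon>0$, define $B$ by adding $\epsilon\rho_k$ to the entry $b_{k3}$ of $B^*$ for $k=1,2$. Then $Bx$ is supported on $\{1,2\}$, and $B(x-\epsilon x_3x')$ is supported on $\{n-1,n\}$. Both $x$ and $x-\epsilon x_3x'$ are nonzero and supported on $Z$. A corner minor with $m\geq2$ has $1,2\notin J$ and $n-1,n\notin I$. It therefore vanishes at $B$ if $Z\subset I$ or $Z\subset J$. This proves (b).

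For $S\supset Z$, the Pfaffian $P_S(B)$ is linear in $\epsilon$ and vanishes at $\epsilon=0$. It is zero for $S=Z$, $Z\cup\{1,2\}$ and $Z\cup\{n-1,n\}$. For $k\in\{1,2\}$ and $l\in\{n-1,n\}$ we get $P_{kZl}(B)=\epsilon\rho_kP_{Z'l}(B^*)>0$. Finally, \eqref{eq:odd} gives
\[
P_{[n]}(B)=\epsilon\,\big[\{1,2\}\cup Z'\,\big|\,Z'\cup\{n-1,n\}\big](B^*)>0.
\]
This proves (a), and it proves (c) for those $S\supset Z$ with $P_S(B)=0$. For $S=kZl$, the right side of (c) is positive at $B^*$ and the left side is zero, so (c) holds for small $\epsilon$. For $S=[n]$ it fails, since $P_{[3,n]}(B)=0$.
\end{proof}

\begin{proof}[\bf Proof of minimality in Theorem~\ref{thm:Corner}]
Consider a test made of multihomogeneous elements of $R_2$. The \emph{support} of such an element is the set of indices in which it has positive degree. Fix $S$, and set all entries outside $B_S$ to zero. This kills the members whose support is not contained in $S$ and leaves the others unchanged. So the latter form a test for $B_S$.

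By Lemma~\ref{lem:facet}, each polynomial $f$ of support $S$ in (a) or (b) divides one of these members $g$, which must then have support $S$. Since $f$ is prime in $R$ and is not a multiple of $P_\emptyset$, it divides $g$ in $R$. Comparing degrees and weights, $g=cf$ for a corner minor and $g=cP_SP_T$ for the Pfaffian. In both cases $c>0$, because $g\geq0$ on $\SS_n^{>0}$. These members are pairwise distinct.

If $|S|\geq6$ is even, place the matrix of Lemma~\ref{lem:example} on $S$. The members just found are nonnegative on it. So are all members of smaller support, because its proper principal submatrices are totally nonnegative. The matrix itself is not totally nonnegative, so there is a further member of support $S$. For every $S$, the test thus has at least as many members of support $S$ as (a)--(c) have. Its size is at least $\nu_n$.
\end{proof}

\section{Future directions}\label{sec:future}

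\subsection{Arbitrary polynomials}
Theorem~\ref{thm:Corner} is optimal among multihomogeneous combinations of minors, but we have not determined the least size of a test made of arbitrary polynomials. Theorem~\ref{thm:Short} bounds it by $(n-1)\binom n2$. Can $\SS_n^{\geq0}$ be cut out by $\binom n2$ weak inequalities, matching the number of strict ones needed for $\SS_n^{>0}$?

\subsection{Other flag varieties}
The separated coordinates with $m\geq2$ are the equations of one facet of each smaller orthogonal Grassmannian embedded as in Lemma~\ref{lem:pad}. It would be interesting to know whether the nonnegative part of every partial flag variety is likewise cut out by the facet equations of the flag varieties attached to the faces of its weight polytope.

\end{document}
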